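\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Claim*}{Claim}
\newtheorem{Question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pfin}{\mathcal{P}(\omega)/\mathsf{fin}}
\newcommand{\subfin}{\subseteq_{\mathsf{fin}}}
\newcommand{\Dtwo}{D_2(\mathbf{\Sigma}^0_1)}
\newcommand{\Dtwoc}{\check{D}_2(\mathbf{\Sigma}^0_1)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dist}{\operatorname{dist}}

\title{Short proofs for continuous reducibility on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikegami, Schlicht and Tanaka proved that $\Pfin$ embeds into the Wadge
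quasi-order on the $\Dtwo$ subsets of the real line. We give a proof of about
one page, based on a parity argument and the intermediate value theorem. It
works with sets whose complements are also $\Dtwo$ and with reductions that are
both Lipschitz and $C^\infty$, which answers two of their questions. A variation
gives their embedding below $\QQ$. We also give a short proof of their second
main theorem, the characterization of the $F_\sigma$ sets reducible to $\QQ$, by
writing down the reduction as a kind of continued fraction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For subsets $A$ and $B$ of $\RR$, write $A\leq B$ if $A=f^{-1}(B)$ for some
continuous $f\colon\RR\to\RR$. This relation is the \emph{Wadge quasi-order} of
the real line. Its counterpart on the Baire space is very orderly: on the Borel
sets it is well-founded, and its antichains have at most two elements
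\cite[Theorems 21.14 and 21.15]{Kechris}.

Both properties fail on the line. Hertling \cite{Hertling} showed that the
quasi-order is ill-founded, and Schlicht \cite{Schlicht} found uncountable
antichains of Borel sets in every metric space of positive dimension. Ikegami,
Schlicht and Tanaka \cite{IST}, building on \cite[Theorem 5.1.2]{Ikegami}, then
carried out a systematic study of the real line. Our aim is to give short,
self-contained proofs of the two results that their abstract names as main
theorems.

The first is the embedding theorem \cite[Theorem 3.4]{IST}, which we obtain in a
stronger form.

\begin{Thm}[Theorem \ref{embedding} and Corollary \ref{smooth}]\label{intro embedding}
There are sets $A_a\subseteq\RR$ for $a\subseteq\omega$, each both $\Dtwo$ and
$\Dtwoc$, such that
\[ a\subfin b\iff A_a\leq A_b. \]
Whenever $A_a\leq A_b$, there is a reduction that is Lipschitz and $C^\infty$.
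\end{Thm}

The membership in $\Dtwoc$ and the regularity of the reductions answer the first
and the last question in \cite[Section 9]{IST}.

The proof in \cite{IST} arranges intervals along a scattered linear order, shows
that this arrangement survives every reduction, and then encodes $\subfin$ by
automorphisms of a lexicographic power of $\ZZ$. None of these steps is needed
here. Our sets are the preimages of the single set
$\bigcup_{k\in\ZZ}[2k,2k+1)$ under functions whose graphs are rows of tents. By
a parity argument, the preimage determines the function up to a bounded error.
By the intermediate value theorem, a bounded error cannot hide a tall tent.

The same tents also give \cite[Theorem 3.5]{IST}.

\begin{Thm}[Theorem \ref{below Q}]
$\Pfin$ embeds into the Wadge quasi-order on the sets that are reducible to
$\QQ$ by increasing functions.
\end{Thm}

The second main theorem is \cite[Theorem 5.7]{IST}. Condition (I) in its
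statement says that all components of the set and of its complement are closed.

\begin{Thm}[Theorem \ref{characterization}]\label{intro characterization}
A non-trivial $F_\sigma$ set $A\subseteq\RR$ is reducible to $\QQ$ if and only
if it satisfies (I).
\end{Thm}

The original proof splits $A$ into disjoint closed sets, builds a partial
function in stages, and checks that it extends continuously by distinguishing
several kinds of convergent sequences. We need no such splitting. We prescribe
the digits of $f(x)$ in an expansion that terminates exactly for rational
numbers, and continuity follows from a contraction estimate.

Several ingredients have earlier sources. Half-open intervals are the basic
device in \cite{Schlicht} and \cite{IST}. The closest relatives of our sets are
those of \cite[Section 2]{Schlicht}, where the orientation of the intervals
alternates in longer and longer blocks; they are analyzed there through
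unfoldings of colored graphs. Lemma \ref{parity} is a continuous version of the
standard fact that homomorphisms of oriented paths preserve levels up to a
constant; see \cite{HN} for the homomorphism order of such paths. Telling spaces
apart by the lengths of their zigzags is also the idea behind the Waraszkiewicz
spirals of continuum theory \cite{PV}. Two further borrowings from \cite{IST}
are pointed out where they occur. We use no result of \cite{IST}, and we do not
reprove its theorems on complete sets, minimal sets, gaps or cardinal
characteristics.

After fixing notation in Section 2, we treat the embeddings in Section 3 and the
$F_\sigma$ sets in Section 4. These two sections are independent of each other.
Section 5 lists two questions.

\section{Notation}

\subsection{Sets of reals}
A set is $\Dtwo$ if it is the intersection of an open set and a closed set, and
$\Dtwoc$ if its complement is $\Dtwo$. Both classes are closed under continuous
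preimages. A set is \emph{non-trivial} if it differs from $\emptyset$ and $\RR$,
and \emph{codense} if its complement is dense. \emph{Component} always means
connected component.

\subsection{Functions and reductions}
We write $\fl{x}$ for the largest integer that is at most $x$. \emph{Increasing}
is meant in the weak sense. A \emph{reduction} of $A$ to $B$ is a continuous
$f\colon\RR\to\RR$ with $A=f^{-1}(B)$.

\subsection{Orders}
For $a,b\subseteq\omega$, let $a\subfin b$ mean that $a\setminus b$ is finite.
An \emph{embedding of $\Pfin$} is a map $a\mapsto A_a$ such that $a\subfin b$
holds exactly when $A_a\leq A_b$.

We use two classical theorems of Cantor (see \cite[Theorem 4.3]{Jech}). Every
countable dense subset of $\RR$ is mapped onto $\QQ$ by an increasing
homeomorphism of $\RR$. Every dense, separable, Dedekind complete linear order
with at least two elements is isomorphic to an interval of $\RR$, with or
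without end points. Neither is needed for Theorem \ref{intro embedding}.

\section{Embedding \texorpdfstring{$\Pfin$}{P(omega)/fin}}

We first represent sets of natural numbers by real functions.

\begin{Def}
For an infinite set $a\subseteq\omega$ and $n\in\omega$, let
\[ p_a(n)=\sum_{m\in a,\ m<n}2^{m+1},\qquad I_a(n)=[p_a(n),p_a(n+1)]. \]
Define $h_a\colon\RR\to\RR$ as follows. If $x\leq0$, then $h_a(x)=0$. If
$x\in I_a(n)$, then $h_a(x)$ is the distance from $x$ to the nearer end point of
$I_a(n)$.
\end{Def}

The interval $I_a(n)$ has length $2^{n+1}$ if $n\in a$ and is a point otherwise.
So the graph of $h_a$ over $[0,\infty)$ is a row of tents with slopes $\pm1$,
one of height $2^n$ for each $n\in a$. In particular, the positive values that
$h_a$ takes at local maxima are exactly the numbers $2^n$ with $n\in a$.

\begin{Lem}\label{tents}
For infinite $a,b\subseteq\omega$, the following are equivalent.
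\begin{enumerate}[label=(\alph*),leftmargin=2pc]
\item $b\subfin a$.
\item $h_a=h_b\circ f$ for some continuous $f\colon\RR\to\RR$.
\item $h_a-h_b\circ f$ is bounded for some continuous $f\colon\RR\to\RR$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose first that $b\subseteq a$. We fold each surplus
tent of $h_a$ onto the rising side of the next tent of $h_b$. Put $f(x)=0$ for
$x\leq0$, and for $x\in I_a(n)$ put
\[
f(x)=\begin{cases}
p_b(n)+x-p_a(n)&\text{if } n\in b,\\
p_b(n)+h_a(x)&\text{if } n\notin b.
\end{cases}
\]
In both cases $p_a(n)$ is sent to $p_b(n)$ and $p_a(n+1)$ to $p_b(n+1)$, so $f$
is well defined and continuous. If $n\in b$, then $f$ translates $I_a(n)$ onto
$I_b(n)$, and these carry identical tents. If $n\notin b$, then a tent of $h_b$
of height greater than $2^n$ starts at $p_b(n)$, so $h_b(p_b(n)+t)=t$ for
$0\leq t\leq2^n$. Hence $h_a=h_b\circ f$.

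In general, choose $N$ with $b'=\{n\in b\mid n\geq N\}\subseteq a$, and let
$f\geq0$ be the function just defined for $a$ and $b'$. Since
$h_{b'}(x)=h_b(p_b(N)+x)$ for $x\geq0$, the function $p_b(N)+f$ is as required.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $|h_a-h_b\circ f|\leq C$. As $h_a$ is unbounded and
$h_b$ is bounded on every half-line $(-\infty,t]$, the interval $f(\RR)$ is
unbounded above. Thus all but finitely many $n\in b$ satisfy
$I_b(n)\subseteq f(\RR)$ and $2^n>2C$. We show that every such $n$ lies in $a$.

Take a compact interval on which $f$ attains both end points of $I_b(n)$, and
let $I$ be a shortest closed subinterval with this property. By the intermediate
value theorem, $f$ maps $I$ onto $I_b(n)$ and end points to end points. So
$h_b\circ f$ vanishes at the ends of $I$ and has maximum $2^n$ on $I$. It
follows that $h_a\leq C$ at the ends of $I$, while the maximum $M$ of $h_a$ on
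$I$ satisfies
\[ |M-2^n|\leq C<2^{n-1}. \]
In particular $M>C$, so $M$ is attained in the interior of $I$. Therefore
$M=2^m$ for some $m\in a$, and the displayed inequality forces $m=n$.
\end{proof}

To pass from functions to sets, let
\[ S=\bigcup_{k\in\ZZ}[2k,2k+1)=\{x\in\RR\mid\fl{x}\text{ is even}\}. \]

\begin{Lem}\label{parity}
If $u,v\colon\RR\to\RR$ are continuous and $u^{-1}(S)=v^{-1}(S)$, then $u-v$ is
bounded.
\end{Lem}

\begin{proof}
By hypothesis, $k(x)=\fl{u(x)}-\fl{v(x)}$ is even for all $x$. If $y$ is close
enough to $x$, then both $\fl{u(y)}-\fl{u(x)}$ and $\fl{v(y)}-\fl{v(x)}$ lie in
$\{-1,0\}$. Then $|k(y)-k(x)|\leq1$, and so $k(y)=k(x)$ by parity. Thus $k$ is
locally constant, hence constant, and $|u-v-k|<1$.
\end{proof}

For $a\subseteq\omega$, let $a^*=\omega\setminus\{2n\mid n\in a\}$. This set is
always infinite, and $a\subfin b$ is equivalent to $b^*\subfin a^*$.

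\begin{Thm}\label{embedding}
The sets $A_a=h_{a^*}^{-1}(S)$ are both $\Dtwo$ and $\Dtwoc$, and
$a\mapsto A_a$ is an embedding of $\Pfin$.
\end{Thm}

\begin{proof}
The set $S$ is the intersection of the closed set $\bigcup_k[2k,2k+1]$ with the
open set $\bigcup_k(2k-1,2k+1)$, and its complement is the translate $S+1$. So
$S$ belongs to both classes, and so does each $A_a$.

If $a\subfin b$, then Lemma \ref{tents} gives a continuous $f$ with
$h_{a^*}=h_{b^*}\circ f$, and this $f$ reduces $A_a$ to $A_b$. Conversely,
suppose that $f$ reduces $A_a$ to $A_b$. Then $S$ has the same preimage under
$h_{a^*}$ and $h_{b^*}\circ f$. Their difference is bounded by Lemma
\ref{parity}, so $b^*\subfin a^*$ by Lemma \ref{tents}. That is, $a\subfin b$.
\end{proof}

As observed in \cite{IST}, one can combine this with Parovi\v{c}enko's theorem
\cite{Parovicenko} that every partial order of size at most $\omega_1$ embeds
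into $\Pfin$. All these orders, including $\omega_1$ and its reverse, therefore
occur below $S$. The explicit form of the reductions has a further consequence.

\begin{Cor}\label{smooth}
If $a\subfin b$, then $A_a$ is reducible to $A_b$ by a Lipschitz $C^\infty$
function.
\end{Cor}

\begin{proof}
The reduction $f$ from the proof of Lemma \ref{tents} is affine with slope $0$
or $\pm1$ on each interval $[k,k+1]$ with $k\in\ZZ$. Let $\theta$ be a strictly
increasing $C^\infty$ function with $\theta(0)=0$ and $\theta(x+1)=\theta(x)+1$,
all of whose derivatives vanish at the integers. Each interval $(k,k+1)$ is
contained in $A_a$ or disjoint from it, so $\theta^{-1}(A_a)=A_a$. Hence
$f\circ\theta$ is again a reduction. It is Lipschitz because $f$ and $\theta$
are. It is $C^\infty$ because it is $C^\infty$ on each $[k,k+1]$ and all its
one-sided derivatives vanish at the integers.
\end{proof}

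To move the embedding below $\QQ$, we only have to replace $S$. As in
\cite[Theorem 3.5]{IST}, we use the Cantor function to produce two kinds of
intervals that no reduction can confuse.

Let $c\colon\RR\to\RR$ be the Cantor function, extended by $c(x+1)=c(x)+1$. It
is continuous and increasing, it fixes the integers, and $c(k\pm x)=k\pm c(x)$
for $k\in\ZZ$. On each of the middle thirds removed from $[k,k+1]$, it is
constant with a dyadic value in $(k,k+1)$. Let $D$ consist of the even integers,
the non-dyadic rationals in the intervals $(2k,2k+1)$, and the dyadic rationals
in the intervals $(2k+1,2k+2)$. Then $T=c^{-1}(D)$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item $T\cap\ZZ=2\ZZ$.
\item The interior of $T$ is dense in $[k,k+1]$ for odd $k$, and the interior of
$\RR\setminus T$ is dense in $[k,k+1]$ for even $k$.
\end{enumerate}

\begin{Thm}\label{below Q}
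The sets $B_a=h_{a^*}^{-1}(T)$ are reducible to $\QQ$ by increasing functions,
and $a\mapsto B_a$ is an embedding of $\Pfin$.
\end{Thm}

\begin{proof}
Write $h=h_{a^*}$. For each $j\in\omega$, the function $h$ has the form
$x\mapsto k\pm x$ on $[j,j+1]$ with $k\in\ZZ$, and so maps this interval
isometrically onto some $[k_j,k_j+1]$ with $k_j\in\ZZ$. It follows that
$c\circ h=h\circ c$ and that $E=\QQ\cap h^{-1}(D)$ is dense in $\RR$. Moreover
$E$ agrees with $h^{-1}(D)$ on $[0,\infty)$, so the increasing function
$\max(c,0)$ reduces $B_a$ to $E$. Composing it with an increasing homeomorphism
that maps $E$ onto $\QQ$ proves the first assertion.

The second is proved exactly as in Theorem \ref{embedding}, with the following
claim in place of Lemma \ref{parity}.

\begin{Claim*}
If $v\colon\RR\to\RR$ is continuous and $h^{-1}(T)=v^{-1}(T)$, then $h-v$ is
bounded.
\end{Claim*}

Fix $j\in\omega$. By (i), exactly one of $j$ and $j+1$ lies in $h^{-1}(T)$, so
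$J=v([j,j+1])$ is a non-degenerate interval. If $k_j$ is even, then
$v^{-1}(T)\cap[j,j+1]$ has empty interior by (ii). So $J$ contains no interior
point of $T$, and by (ii) again it misses $(l,l+1)$ for all odd $l$. For odd
$k_j$ we argue in the same way with $\RR\setminus T$. In both cases,
$J\subseteq[l_j,l_j+1]$ for some integer $l_j$ with the parity of $k_j$.

The differences $k_{j+1}-k_j$ and $l_{j+1}-l_j$ lie in $\{-1,0,1\}$ and have the
same parity. If they are nonzero, then $h(j+1)=\max(k_j,k_{j+1})$ and
$v(j+1)=\max(l_j,l_{j+1})$. These two integers have the same parity by (i), so
the differences have the same sign. Thus $k_j-l_j$ does not depend on $j$, and
$h-v$ is bounded on $[0,\infty)$. Finally, $h$ vanishes on $(-\infty,0]$, so $v$
maps this half-line into a component of $T$, which is bounded by (i).
\end{proof}

\section{\texorpdfstring{$F_\sigma$}{F-sigma} sets below the rationals}

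We recall the condition from \cite[Definition 5.1]{IST}.

\begin{Def}
A set $A\subseteq\RR$ satisfies (I) if the closure of every interval in $A$ lies
in $A$, and the closure of every interval in $\RR\setminus A$ lies in
$\RR\setminus A$.
\end{Def}

The first step is to collapse all these intervals to points. A similar collapse
appears in the proof of \cite[Theorem 5.5]{IST}.

\begin{Lem}\label{collapse}
Every non-trivial $F_\sigma$ set $A$ with (I) is reducible to a dense and
codense $F_\sigma$ set.
\end{Lem}

\begin{proof}
Let $L$ consist of the components of $A$ and of $\RR\setminus A$, ordered from
left to right. They are closed by (I), and there are at least two. If $P<P'$ in
$L$, then $(\max P,\min P')$ is a nonempty union of members of $L$. It is
contained neither in $A$ nor in $\RR\setminus A$, since otherwise (I) would give
$P=P'$. So strictly between $P$ and $P'$ there are a component of $A$, a
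component of $\RR\setminus A$, and a member of $L$ that contains a rational.
Hence $L$ is dense and separable. It is also Dedekind complete: given a nonempty
subset that is bounded above, pick a point from each of its members and take the
member of $L$ that contains the supremum of these points.

By Cantor's theorem we may identify $L$ with an interval $J$. The quotient map
$g\colon\RR\to J$ is increasing and onto, hence continuous. The sets $g(A)$ and
$g(\RR\setminus A)$ are disjoint and dense in $J$, and $g(A)$ is
$\sigma$-compact. So $g$ reduces $A$ to the dense and codense $F_\sigma$ set
$g(A)\cup(\QQ\setminus J)$.
\end{proof}

The next lemma will supply one digit of the reduction to $\QQ$.

\begin{Lem}\label{digit}
Let $A\subseteq\RR$ be dense, let $F\subseteq A$ be closed and nowhere dense in
$\RR$, and let $u$ be a continuous real function on an open set
$U\subseteq\RR$. Then there is a continuous $v\colon U\to\RR$ with $|v-u|\leq2$
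and
\[ F\cap U\subseteq v^{-1}(\ZZ)\subseteq A. \]
\end{Lem}

\begin{proof}
Treating the components of $U$ separately, we may assume that $U$ is an
interval. Since $A\setminus F$ is dense and $u$ is uniformly continuous on
compact sets, there is a strictly increasing sequence
$\langle d_i\mid i\in\ZZ\rangle$ in $A\setminus F$ such that
$U=\bigcup_i[d_i,d_{i+1}]$ and $u$ varies by less than $1$ on each of these
intervals. Choose integers $k_i\equiv i\pmod 2$ with $|k_i-u(d_i)|\leq1$. Then
$|k_{i+1}-k_i|$ is odd and less than $3$, so it equals $1$.

For $x\in[d_i,d_{i+1}]$, let $\delta_i(x)=\dist(x,F\cup\{d_i\})$ and
\[ v(x)=k_i+(k_{i+1}-k_i)\,\frac{\delta_i(x)}{\delta_i(x)+d_{i+1}-x}. \]
The fraction is the usual Urysohn function. It equals $0$ on $F\cup\{d_i\}$,
equals $1$ at $d_{i+1}$, and lies strictly between these values elsewhere. Hence
$v$ is continuous on $U$, and $v^{-1}(\ZZ)=(F\cap U)\cup\{d_i\mid i\in\ZZ\}$.
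Finally, $v(x)$ lies between $k_i$ and $k_{i+1}$, which are both within $2$ of
$u(x)$.
\end{proof}

We now describe the expansion, a variant of the continued fraction expansion.
The function
\[ \varphi(t)=\frac12\Bigl(1+\frac{t}{1+|t|}\Bigr) \]
is a homeomorphism from $\RR$ onto $(0,1)$. Its derivative is positive, is at
most $\frac12$, and tends to $0$ as $|t|\to\infty$. Define
$\tau\colon\RR\setminus\ZZ\to\RR$ by the equation
\[ y=\fl{y}+\varphi(\tau(y)). \]
Then $\tau$ is continuous, and $|\tau(y)|\to\infty$ as $y$ approaches an
integer.

\begin{Lem}\label{expansion}
A real $y$ is rational if and only if the sequence $y,\tau(y),\tau^2(y),\dots$
reaches an integer.
\end{Lem}

\begin{proof}
If it reaches an integer, then $y$ is rational because
$\varphi(\QQ)\subseteq\QQ$. Conversely, if $y-\fl{y}=p/q$ with integers $0<p<q$,
then
\[ \tau(y)=\frac{2p-q}{2\min(p,q-p)}. \]
This is either $0$ or a fraction with denominator less than $q$, so the claim
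follows by induction on $q$.
\end{proof}

\begin{Thm}\label{characterization}
A non-trivial $F_\sigma$ set $A\subseteq\RR$ is reducible to $\QQ$ if and only
if it satisfies (I).
\end{Thm}

\begin{proof}
A reduction of $A$ to $\QQ$ is constant on every interval contained in $A$ or in
$\RR\setminus A$, and hence on its closure. This gives (I).

For the converse, we may assume by Lemma \ref{collapse} that $A$ is dense and
codense. Write $A=\bigcup_{n\in\omega}F_n$ with each $F_n$ closed, and
necessarily nowhere dense. Start with $U_0=\RR$ and $u_0=0$. Given a continuous
function $u_n$ on an open set $U_n$, use Lemma \ref{digit} to choose a
continuous $v_n\colon U_n\to\RR$ with $|v_n-u_n|\leq2$ and
$F_n\cap U_n\subseteq v_n^{-1}(\ZZ)\subseteq A$. Then put
\[ U_{n+1}=U_n\setminus v_n^{-1}(\ZZ),\qquad
u_{n+1}=\tau\circ v_n\ \text{ on }U_{n+1}. \]
The two inclusions show that $\bigcap_nU_n=\RR\setminus A$.

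There are functions $f_n\colon U_n\to\RR$ such that
\[
f_n(x)=\begin{cases}
v_n(x)&\text{if }x\in U_n\setminus U_{n+1},\\
\fl{v_n(x)}+\varphi(f_{n+1}(x))&\text{if }x\in U_{n+1}.
\end{cases}
\]
Indeed, for $x\in A$ this is a finite recursion that starts from the last $n$
with $x\in U_n$. For $x\notin A$, put $k_n=\fl{v_n(x)}$ and let $(f_n(x))_n$ be
the fixed point of the map $(t_n)_n\mapsto(k_n+\varphi(t_{n+1}))_n$, which is a
contraction of $\prod_n[k_n,k_n+1]$ in the supremum metric.

In the first case of the definition, $f_n(x)$ is an integer. In the second it is
not, and $\tau(f_n(x))=f_{n+1}(x)$. Thus $f_0^{-1}(\QQ)=A$ by Lemma
\ref{expansion}.

It remains to see that $f_0$ is continuous. For $x\in U_n$, let
\[ o_n(x)=\limsup_{y\to x}|f_n(y)-f_n(x)|, \]
and let $M$ be the supremum of these numbers over all $n$ and $x$. Since $v_n$
is continuous and $|f_n-v_n|<1$, we have $M\leq2$.

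If $x\in U_{n+1}$, then $\fl{v_n}$ is constant near $x$, so
$o_n(x)\leq\frac12o_{n+1}(x)\leq\frac12M$.

Suppose that $x\in U_n\setminus U_{n+1}$. The function $f_n-v_n$ vanishes on
$U_n\setminus U_{n+1}$ and equals $\varphi\circ f_{n+1}-\varphi\circ u_{n+1}$ on
$U_{n+1}$. As $y\in U_{n+1}$ tends to $x$, the value $v_n(y)$ tends to an
integer. Hence $|u_{n+1}(y)|\to\infty$, whereas $|f_{n+1}(y)-u_{n+1}(y)|<3$.
Since $\varphi'$ tends to $0$ at infinity, $f_n(y)-v_n(y)\to0$, and so
$o_n(x)=0$.

Together the two cases give $M\leq\frac12M$. Therefore $M=0$, and $f_0$ is a
reduction of $A$ to $\QQ$.
\end{proof}

\section{Open questions}

Theorems \ref{embedding} and \ref{below Q} place copies of $\Pfin$ below $S$ and
below $\QQ$. There is no copy below an open or a closed set, since the
non-trivial open sets are all reducible to each other, and so are the
non-trivial closed sets. We do not know where the dividing line lies.

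\begin{Question}
For which Borel sets $B$ does $\Pfin$ embed into the sets reducible to $B$?
\end{Question}

The minimal set below $\QQ$ in \cite[Section 6]{IST} is obtained by a stagewise
construction of the kind that Section 4 avoids.

\begin{Question}
Can the reductions of this minimal set to the other non-trivial sets below $\QQ$
also be described by expansions?
\end{Question}

\end{document}
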